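# Quasi-Hopf freeness from a single inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schauenburg's theorem that a finite-dimensional quasi-Hopf algebra is free over every quasi-Hopf subalgebra. The proof works over any field and rests on one inequality between dimensions of Hom spaces. It uses only the existence of dual modules, semisimplicity modulo the radical, and Nakayama's lemma. We also deduce the freeness theorem for Hopf modules, without assuming finite generation.

## 1. Introduction

Let $k$ be any field. Subalgebras contain the unit, and $X^n$ denotes a direct sum of $n$ copies of $X$.

**Theorem 1** (Schauenburg [S, Theorem 3.2]). *Let $H$ be a finite-dimensional quasi-Hopf algebra. Let $K\subset H$ be a subalgebra that is a quasi-Hopf algebra with the restricted comultiplication. Its associator and antipode need not be those of $H$. Then $H$ is free as a left and as a right $K$-module.*

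### Previous proofs

For Hopf algebras the theorem is due to Nichols and Zoeller [NZ]. The semisimple quasi-Hopf case was also proved by Etingof, Nikshych and Ostrik [ENO]. I know of three approaches that do not assume semisimplicity.

1. **Nichols–Zoeller and Schauenburg** [NZ, S]. The structure theorem for Hopf modules, due in the quasi-Hopf case to Hausser and Nill [HN2], shows that $K$ is Frobenius. A direct power of any finite-dimensional module then splits into a free part and a non-faithful part. A Krull–Schmidt cancellation eliminates the latter.

2. **Etingof–Ostrik** [EO, §§2.2–2.7]. This is the shortest earlier proof of Theorem 1 known to me. It is written for finite tensor categories over an algebraically closed field. Specialized to $K\subset H$, it uses duality and then takes three steps:
   - The Krull–Schmidt theorem defines the non-projective part of a module. Its dimension is submultiplicative, so $H$ is either $K$-projective or has no nonzero projective summand.
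   - Projective modules are shown to be injective. Hence $K$ splits off from $H$, which excludes the second case.
   - The Frobenius–Perron theorem shows that the projective module $H$ is proportional to $K$, and the factor is an integer.

3. **Skryabin** [Sk]. One compares the ranks of a Hopf module at the maximal ideals, chooses generators accordingly, and shows that their relations vanish by studying ideals stable under the coaction. This gives freeness over coideal subalgebras of Hopf algebras. Henker [He] carried the method over to the quasi-Hopf setting.

### What is new

The contribution is the estimate $(*)$ in Section 3, which I have not found in the literature even for Hopf algebras. It bounds the number of generators of $H$ over $K$ by $\dim H/\dim K$, and so gives freeness directly.

The estimate needs only that $K$ is a *submodule* of $H$, not a direct summand. This removes integrals, the Frobenius property and self-injectivity from the proof. There is no intermediate projectivity theorem, and no use of Krull–Schmidt, Frobenius–Perron, Hopf modules or extension of scalars. In particular, none of the three steps listed in item 2 is needed, apart from the one-line integrality observation.

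Three ideas are borrowed. The starting point $M\otimes V\cong M^{\dim V}$ comes from [NZ]. Testing a numerical invariant against such an isomorphism is in the spirit of [EO]. The invariant $c$ used below equals the maximal rank considered in [Sk].

Section 2 recalls definitions, and Section 3 contains the whole proof of Theorem 1. Section 4 treats Hopf modules and is not needed for Theorem 1.

## 2. Definitions and duals

A quasi-Hopf algebra [D] is an algebra $A$ with algebra maps $\Delta\colon A\to A\otimes A$ and $\varepsilon\colon A\to k$, an invertible element $\phi\in A^{\otimes3}$, an anti-automorphism $S$, and elements $\alpha,\beta\in A$. Suppressing sums, write
$$\Delta(a)=a_1\otimes a_2,\qquad \phi=\phi^1\otimes\phi^2\otimes\phi^3,\qquad \phi^{-1}=\bar\phi^1\otimes\bar\phi^2\otimes\bar\phi^3 .$$
The axioms say that $\varepsilon$ is a counit for $\Delta$, and that
$$(\mathrm{id}\otimes\Delta)\Delta(a)\cdot\phi=\phi\cdot(\Delta\otimes\mathrm{id})\Delta(a),\qquad (\mathrm{id}\otimes\varepsilon\otimes\mathrm{id})(\phi)=1\otimes1, \tag{1}$$
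$$(\mathrm{id}\otimes\mathrm{id}\otimes\Delta)(\phi)\cdot(\Delta\otimes\mathrm{id}\otimes\mathrm{id})(\phi)\cdot(\phi^{-1}\otimes1)=(1\otimes\phi)\cdot(\mathrm{id}\otimes\Delta\otimes\mathrm{id})(\phi), \tag{2}$$
$$S(a_1)\alpha a_2=\varepsilon(a)\alpha,\qquad a_1\beta S(a_2)=\varepsilon(a)\beta, \tag{3}$$
$$\phi^1\beta S(\phi^2)\alpha\phi^3=1=S(\bar\phi^1)\alpha\bar\phi^2\beta S(\bar\phi^3). \tag{4}$$
The opposite algebra $A^{\mathrm{op}}$ is again quasi-Hopf, with the same $\Delta$ and with associator $\phi^{-1}$.

In Sections 2 and 3, all modules are finite-dimensional left modules. They form a monoidal category, with $A$ acting on tensor products through $\Delta$ and on $k$ through $\varepsilon$. Put
$$[X,Y]=\dim_k\operatorname{Hom}_A(X,Y),\qquad\text{so that}\qquad [A,Y]=\dim Y.$$

Let $X^*$ be the dual space of $X$ with the action $(af)(x)=f(S(a)x)$. Define ${}^*X$ in the same way using $S^{-1}$, so that $({}^*X)^*\cong X$. With dual bases $e_i,e^i$, consider the maps
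$$X^*\otimes X\to k,\quad f\otimes x\mapsto f(\alpha x),\qquad\qquad k\to X\otimes X^*,\quad 1\mapsto\sum_i\beta e_i\otimes e^i.$$
Axiom (3) says that they are module maps, and axiom (4) says that they satisfy the two zigzag identities. Thus $X^*$ is a dual object of $X$, which is the purpose of Drinfeld's antipode axioms.

In any monoidal category, a dual $U^*$ of $U$ makes $-\otimes U^*$ right adjoint to $-\otimes U$, and $U\otimes-$ right adjoint to $U^*\otimes-$ [EGNO, Proposition 2.10.8]. Hence
$$[X\otimes Z,\,Y]=[X,\,Y\otimes Z^*]=[Z,\,{}^*X\otimes Y]. \tag{D}$$
The associator and antipode enter the proof of Theorem 1 only through (D).

## 3. The proof

We start with a numerical form of Nakayama's lemma.

**Lemma 2.** *Let $A$ be an algebra of finite dimension $d$ that has a one-dimensional module $k$. Let $M$ be a module and put $r=(\dim M)/d\in\mathbb Q$. If $[M,Y]\le r\dim Y$ for all modules $Y$, then $M$ is free.*

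*Proof.* Suppose first that $r$ is an integer. The hypothesis then reads $[M,Y]\le[A^r,Y]$. Let $J$ be the radical of $A$. For any module $X$, a simple module $Y$ occurs in the semisimple module $X/JX$ exactly $[X,Y]/[Y,Y]$ times. So $M/JM$ is a quotient of $(A/J)^r$. By Nakayama's lemma $M$ is a quotient of $A^r$. The dimensions agree, so $M\cong A^r$.

In general, the case just proved applies to $M^d$ and gives $M^d\cong A^{dr}$. Applying $[-,k]$ gives $r=[M,k]$. So $r$ is an integer, and the first case applies to $M$. ∎

**Proposition 3.** *Let $K$ be a finite-dimensional quasi-Hopf algebra, and let $V$ be a $K$-module containing the regular module $K$ as a submodule. If $M\otimes V\cong M^{\dim V}$, then $M$ is free.*

*Proof.* Put $n=\dim V$, $d=\dim K$ and $Q=V/K$. Let
$$c=\sup_{Y\ne0}\frac{[M,Y]}{\dim Y}.$$
This is finite, since it is at most $\dim M$. The exact sequence $M\otimes K\to M\otimes V\to M\otimes Q\to0$ and (D) give, for every $Y$,
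$$
\begin{aligned}
n\,[M,Y]=[M\otimes V,\,Y]
&\le [M\otimes K,\,Y]+[M\otimes Q,\,Y]\\
&=[K,\,{}^*M\otimes Y]+[M,\,Y\otimes Q^*]\\
&\le \dim M\,\dim Y+c\,(n-d)\dim Y .
\end{aligned}
\tag{$*$}
$$
Divide by $\dim Y$ and take the supremum. We get $nc\le\dim M+c(n-d)$, that is, $c\le(\dim M)/d$. By Lemma 2, $M$ is free. ∎

**Proof of Theorem 1.** Let $n=\dim H$. For every $H$-module $Y$, (D) over $H$ gives
$$[H\otimes H,\,Y]=[H,\,Y\otimes H^*]=n\dim Y.$$
By Lemma 2, $H\otimes H\cong H^n$ as $H$-modules, and hence as $K$-modules. Proposition 3 with $M=V=H$ shows that $H$ is a free left $K$-module. For the right module structure, apply this to $K^{\mathrm{op}}\subset H^{\mathrm{op}}$. ∎

### Two remarks on the hypotheses

**Faithful modules.** Proposition 3 holds for every faithful $V$. Indeed, if $v_1,\dots,v_s$ is a basis of $V$, then $a\mapsto(av_1,\dots,av_s)$ embeds $K$ in $V^s$, and we may replace $V$ by $V^s$. Applied to $K^{\mathrm{op}}$, this recovers [S, Theorem 3.1].

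**Compatibility of the comultiplications.** The arXiv version of [S, Theorem 3.2] speaks of a subalgebra that "admits a quasi-Hopf algebra structure". Its proof uses that the two comultiplications agree, as we assumed in Theorem 1. Some compatibility is necessary. The Hopf algebra $k^3$ of functions on $\mathbb Z/3$ is not free over the subalgebra $\{(x,y,y)\}\cong k^2$, although $k^2$ admits a Hopf algebra structure.

For an arbitrary quasi-Hopf structure on a subalgebra $K$, our proof of left freeness uses only that $\Delta_K$ and $\Delta_H$ define isomorphic left $K$-modules $H\otimes H$. This holds, for instance, if $\Delta_K$ and $\Delta_H|_K$ are conjugate by a unit of $H\otimes H$.

That condition cannot be weakened. Suppose $H\cong K^r$ as a left $K$-module. Then the two modules in question are $(K\otimes H)^r$ and $H^n$. The first is free by (D) and Lemma 2, the second is free by assumption, and their dimensions agree.

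## 4. Hopf modules

Keep the hypotheses of Theorem 1, and assume now that $K$ and $H$ have the same associator $\phi\in K^{\otimes3}$. For a $K$-bimodule $M$, regard $M\otimes H$ as a $(K\otimes H)$-bimodule, and similarly for $M\otimes H\otimes H$.

Following [HN2, S], a *Hopf module* is a $K$-bimodule $M$ with a linear map $\delta\colon M\to M\otimes H$, written $\delta(m)=m_0\otimes m_1$, such that
$$\delta(amb)=\Delta(a)\delta(m)\Delta(b)\quad(a,b\in K),\qquad m_0\,\varepsilon(m_1)=m,$$
$$(\delta\otimes\mathrm{id})\delta(m)\cdot\phi^{-1}=\phi^{-1}\cdot(\mathrm{id}\otimes\Delta)\delta(m). \tag{5}$$

**Theorem 4.** *Every Hopf module is free as a left and as a right $K$-module.*

The finitely generated case is [S, Theorem 3.5]. To apply Proposition 3 we need an isomorphism $M^{\dim H}\cong M\otimes H$. For Hopf algebras it is $m\otimes h\mapsto m_0\otimes m_1h$. We use the standard quasi-Hopf correction of this map (see [D, Proposition 1.5] and [HN1]) and verify it directly. The passage to infinite dimension is the usual filtration argument from the Hopf case.

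*Proof.* Let $S,\alpha,\beta$ be those of $H$, and put
$$p=\bar\phi^1\otimes\bar\phi^2\beta S(\bar\phi^3)\in K\otimes H.$$

*Step 1: two identities.* We claim that
$$\delta(m_0)\,p\,(1\otimes S(m_1))=p\,(m\otimes1), \tag{6}$$
$$\Delta(\phi^1)\,p\,(1\otimes S(\phi^2)\alpha\phi^3)=1\otimes1. \tag{7}$$

To get (6), apply $x\otimes y\otimes z\mapsto x\otimes y\beta S(z)$ to (5), and simplify the right side using (3) and the counit property.

To get (7), apply
$$T(w\otimes x\otimes y\otimes z)=w\otimes x\beta S(y)\alpha z$$
to (2). By (3), for $u\in H^{\otimes4}$ and $a,b,h\in H$,
$$T\big((a\otimes b\otimes\Delta(h))\,u\big)=\varepsilon(h)\,(a\otimes b)\,T(u),$$
$$T\big(u\,(a\otimes\Delta(h)\otimes b)\big)=\varepsilon(h)\,T(u)\,(a\otimes b).$$
We have $(\mathrm{id}\otimes\varepsilon\otimes\mathrm{id})(\phi)=1\otimes1$ by (1). Applying $\varepsilon$ to the third tensor factor of (2) shows that $(\mathrm{id}\otimes\mathrm{id}\otimes\varepsilon)(\phi)=1\otimes1$ as well. So under $T$ we may drop the first factor on the left of (2) and the last factor on the right. This leaves
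$$T\big((\Delta\otimes\mathrm{id}\otimes\mathrm{id})(\phi)\cdot(\phi^{-1}\otimes1)\big)=T(1\otimes\phi).$$
The left side is the left side of (7), and the right side is $1\otimes1$ by (4).

*Step 2: finite-dimensional $M$.* Define
$$\theta\colon M\otimes H\to M\otimes H,\qquad \theta(m\otimes h)=\delta(m)\,p\,(1\otimes h).$$
Since $\theta(am\otimes h)=\Delta(a)\,\theta(m\otimes h)$ for $a\in K$, this is a left $K$-module map from $M^{\dim H}$ to $M\otimes H$ with the diagonal action.

The image of $\theta$ is stable under left multiplication by $\Delta(K)$ and right multiplication by $1\otimes H$. By (6) it contains every $p(m\otimes1)$. Therefore it contains
$$\Delta(\phi^1)\,p\,(m\otimes S(\phi^2)\alpha\phi^3h),$$
which equals $m\otimes h$ by (7). Thus $\theta$ is surjective, and bijective by dimension. Proposition 3 with $V=H$ shows that $M$ is a free left $K$-module.

*Step 3: arbitrary $M$.* Given $m\in M$, write $\delta(m)=\sum_i x_i\otimes h_i$, where $(h_i)$ is a basis of $H$. The sub-bimodule $L=\sum_iKx_iK$ is finite-dimensional, and it contains $m$ by the counit property. By (5),
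$$\sum_i\delta(x_i)\otimes h_i=\phi^{-1}\Big(\sum_ix_i\otimes\Delta(h_i)\Big)\phi\ \in\ L\otimes H\otimes H.$$
Hence $\delta(L)\subset L\otimes H$. So every nonzero Hopf module has a nonzero finite-dimensional Hopf submodule.

Apply this to successive quotients of $M$, taking unions at limit ordinals. We obtain a well-ordered continuous chain of Hopf submodules from $0$ to $M$ with finite-dimensional successive quotients. These quotients are free left $K$-modules by Step 2. Each step of the chain therefore splits over $K$, so $M$ is isomorphic to the direct sum of the quotients and is free.

Finally, $M$ with the same $\delta$ is a Hopf module for $K^{\mathrm{op}}\subset H^{\mathrm{op}}$. This gives freeness on the right. ∎

## References

Result numbers in [S] and [EO] refer to the arXiv versions.

[D] V. G. Drinfeld, *Quasi-Hopf algebras*, Leningrad Math. J. 1 (1990), 1419–1457.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, *Tensor Categories*, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

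[ENO] P. Etingof, D. Nikshych and V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005), 581–642.

[EO] P. Etingof and V. Ostrik, *Finite tensor categories*, Mosc. Math. J. 4 (2004), 627–654; arXiv:math/0301027.

[HN1] F. Hausser and F. Nill, *Diagonal crossed products by duals of quasi-quantum groups*, Rev. Math. Phys. 11 (1999), 553–629.

[HN2] F. Hausser and F. Nill, *Integral theory for quasi-Hopf algebras*, arXiv:math/9904164.

[He] H. Henker, *Module Categories over Quasi-Hopf Algebras and Weak Hopf Algebras and the Projectivity of Hopf Modules*, dissertation, LMU München, 2011.

[NZ] W. D. Nichols and M. B. Zoeller, *A Hopf algebra freeness theorem*, Amer. J. Math. 111 (1989), 381–385.

[S] P. Schauenburg, *A quasi-Hopf algebra freeness theorem*, Proc. Amer. Math. Soc. 132 (2004), 965–972; arXiv:math/0204141.

[Sk] S. Skryabin, *Projectivity and freeness over comodule algebras*, Trans. Amer. Math. Soc. 359 (2007), 2597–2623; arXiv:math/0610657.
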